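\documentclass[aps,pre,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\qs}{\tilde\sigma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A stable random quench yields the quartic vibrational law in finite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glasses host non-phononic modes whose density grows as $\omega^4$. Existing derivations of this law rest on independent soft regions, scaling estimates, or mean-field interactions. The random quench model of Shimada and De Giuli misses it because the final state need not be stable. Here we make that state stable. We consider a translation-invariant elastic network with random quench stress, in which a small fraction $p$ of the bonds can yield, and relax it to its ground state. Phonons and the non-summable $1/r^d$ interactions are kept without approximation. In every dimension $d\ge2$ we prove that the density of deformations with relative stiffness below $\eps$ is bounded above and below by constant multiples of $p\,\eps^{5/2}$, uniformly in the system size. The distribution of local moduli obeys the same law. The $\omega^4$ law follows in integrated form, with a factor $\ln^{5/2}$ in two dimensions.
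\end{abstract}
\maketitle

\section{Introduction}

The low-frequency spectrum of a glass contains, besides sound waves, quasi-localized modes with density $g(\omega)\propto\omega^4$ \cite{Lerner16,Kapteijns18}. Whether the exponent is exactly 4 in a large system is disputed. Elastic interactions between soft regions may lower it \cite{Ji19}. In two dimensions, some simulations find $\omega^4$ with a prefactor growing as the power $5/2$ of the logarithm of the size \cite{Kapteijns18,Lerner22}, while others find a smaller exponent \cite{Wang21}.

For a single coordinate in a smooth random potential, the law holds at the global minimum \cite{Buchenau91,Gurarie03}. Gurevich, Parshin and Schober argued by scaling that it also holds for oscillators with elastic interactions \cite{Gurevich03}. A fully connected version of their model gives $\omega^4$ on part of the boundary of its replica-symmetric phase \cite{Rainone21,Bouchbinder21}. Recent work shows that this boundary exponent depends on the disorder distribution, and notes that a complete derivation inside the glass phase is lacking even in mean field \cite{Pettinari26}.

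Shimada and De Giuli \cite{Shimada20}, building on Ref.~\cite{DiDonna05}, started instead from an elastic medium that relaxes under a random quench stress. They recovered long-range stress correlations and, within effective medium theory, the mean-field vibrational anomalies. In finite dimensions, however, their distribution of moduli has an unstable tail. It gives $g\sim\omega^3$ in small systems. In large systems it must be cut off by hand with an undetermined exponent $\beta$, which gives $g\sim\omega^{2\beta+1}$. They left open the density of soft modes in a large solid that is stable.

Here we determine this density, up to constant factors, for a stable lattice version of the random quench. The difficulty is that elastic interactions decay as $1/r^d$. Their absolute sum diverges with the system size, so a dilute set of defects is not a set of independent defects. To our knowledge, this is the first proof of the quartic law in a finite-dimensional solid with phonons and these interactions.

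\section{Stable random quench model}

Place unit masses on the periodic lattice $(\mathbb Z/L\mathbb Z)^d$, with $d\ge2$, $L\ge3$ and displacements $u_x\in\mathbb R^d$. Join nearest and next-nearest neighbors, which gives $d^2L^d$ bonds. The bond $b=(x,x+n)$ has strain $e_b=(Du)_b=n\cdot(u_{x+n}-u_x)$. The energy is
\begin{equation}\label{energy}
E=\sum_b\Big[\tfrac12e_b^2-\qs_be_b-a_b\ln\cosh(e_b-z_b)\Big].
\end{equation}
Here $\qs_b$ is the quench stress. The last term makes the stress of the bond drop by $2a_b$ around a threshold strain $z_b$.

All parameters are independent. We take $a_b=0$ with probability $1-p$, and otherwise uniform on $(0,A)$, with $A\ge2d$ fixed. The bonds with $a_b>0$ are called defects and form the set $S$. They may be bistable and may cluster arbitrarily. The variables $\qs_b$ and $z_b$ have fixed densities $\rho$ and $\nu$, with finite variance and Lipschitz logarithm; logistic densities are an example. An overline denotes the disorder average.

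We enforce stability by taking the inherent state to be the global minimum of $E$, the end point of an infinitely slow quench. Let $\Pi$ be the orthogonal projector onto the space $\Ec$ of compatible strains $Du$. It is the lattice Eshelby kernel. The inherent stress is $\sigma=-(1-\Pi)[\qs+a\tanh(e-z)]$. At $p=0$ this is the lattice analogue of the linear projection in Ref.~\cite{Shimada20}. For $p>0$ the quench also generates fluctuating moduli $1-\alpha_b$, where
\[
\alpha_b=a_b\,\mathrm{sech}^2y_b,\qquad y_b=e_b-z_b .
\]
These moduli can be negative, and they are correlated through the ground state.

\subsection{Stiffness spectrum \& local moduli:}

The dynamical matrix is $\Hc=D^T(1-\alpha)D$. Written in terms of strains it becomes $H=\Pi(1-\alpha)\Pi$, acting on $\Ec$. The eigenvalues of $H$ measure the stiffness of a deformation relative to the defect-free solid, so phonons do not mask its soft modes. Let $N(\eps)$ be the number of eigenvalues of $H$ that are at most $\eps$. The compliance is $\chi=H^{-1}\Pi$, and $1/\chi_{bb}$ is the local modulus felt by a force dipole on $b$. Such dipole responses are a standard probe of soft spots \cite{Rainone20}.

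\medskip\noindent\textbf{Theorem 1.} \emph{There are $p_0,c,C>0$, depending only on $d,A,\rho,\nu$, such that for all $p\le p_0$, all $L$ and all $0<\eps\le1/8$,}
\begin{equation}\label{thm1}
c\,p\,\eps^{5/2}\le L^{-d}\,\av{N(\eps)}\le C\,p\,\eps^{5/2}.
\end{equation}
\emph{The mean fraction of bonds with $1/\chi_{bb}\le\eps$ obeys the same two bounds.}
\medskip

Since $p_0$ is independent of $L$, this holds in the thermodynamic limit at fixed defect density. The count includes all soft deformations, localized or extended. The second statement corresponds to a density of local moduli that vanishes at the instability with exponent $\beta=3/2$.

\subsection{Vibrational modes:}

In a large system, soft spots hybridize with phonons, so we use a count that is insensitive to mixing among the low modes. The ratio $\|Du\|_2/\|u\|_2$ measures the root-mean-square wavenumber of a displacement. Within the span of the normal modes of frequency at most $\omega$, let $n(\omega,q)$ be the largest dimension of a subspace on which this ratio exceeds $q$. Sound waves have ratio of order $\omega$. For $q\gg\omega$, therefore, $n$ counts non-phononic modes. Put
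\[
\Gamma(\omega)=1\quad(d\ge3),\qquad \Gamma(\omega)=\ln\min(L,1/\omega)\quad(d=2).
\]

\noindent\textbf{Theorem 2.} \emph{For all $p\le p_0$, all $L$ and $0<\omega\le q/2$,}
\begin{equation}\label{thm2a}
L^{-d}\,\av{n(\omega,q)}\le C\,p\,(\omega/q)^5 .
\end{equation}
\emph{There are $c_1,\omega_1>0$, depending only on $d,A,\rho,\nu$, such that for $\omega\le\omega_1$ and $q_*=c_1\Gamma^{-1/2}$,}
\begin{equation}\label{thm2b}
c\,p\,\Gamma^{5/2}\omega^5\le L^{-d}\,\av{n(\omega,q_*)}\le C\,p\,\Gamma^{5/2}\omega^5 .
\end{equation}

Eq.~\eqref{thm2b} is the integrated form of $g(\omega)\propto\omega^4$. In $d=2$ the $1/r$ displacement field of a soft spot carries a logarithmically large mass, which lowers its wavenumber to $q_*$. Below the first phonon we then recover the prefactor $\ln^{5/2}L$ of Ref.~\cite{Kapteijns18}. In an infinite system it becomes $\ln^{5/2}(1/\omega)$. Eq.~\eqref{thm2a} excludes an asymptotic density $\omega^2$, $\omega^3$ or $\omega^{7/2}$ for modes of bounded wavelength.

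\subsection{Origin of the exponent:}

The power counting is that of a single soft potential \cite{Buchenau91,Gurarie03}. A defect is soft in a window of width $\eps$, the Jacobian of the force balance gives a second factor $\eps$, and stability confines the cubic anharmonicity to a window of width $\eps^{1/2}$. The work lies in showing that interactions preserve this counting.

For the upper bound we must exclude an excess of collective soft modes. The fractional moment method \cite{Aizenman93} normally uses powers $s<1$ of the Green's function, for which a $1/r^d$ kernel is not summable. At a ground state the Jacobian allows all $s<2$, and $\Pi$ is bounded on $\ell^s$ for $s>1$. This is shown in Appendix 1 and turned into a mode count in Appendix 2.

For the lower bound we must show that distant rearrangements do not destroy a marginal defect. Appendix 3 proves that the ground-state energy typically has a fourth-order expansion in a local stress, with a remainder uniform in $L$. Appendix 4 completes both proofs.

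\section{Conclusion}

Once stability is enforced, a random quench with dilute yielding bonds gives (i) a gapless stiffness spectrum with integrated exponent $5/2$; (ii) the value $\beta=3/2$ for the exponent left free in Ref.~\cite{Shimada20}; and (iii) the quartic law in every $d\ge2$, with its two-dimensional logarithm. No effective medium, replica or mean-field approximation is used.

The results concern ground states at small $p$, and we have not evaluated $p_0$. They determine integrated densities up to constant factors. Modes with wavenumber far below $q_*$ are controlled only through Eq.~\eqref{thm2a}. States reached by gradient descent, which is the protocol of Ref.~\cite{Shimada20}, remain open. Within this model, any exponent below 4 at bounded wavelength must come from metastability or from a high defect density, and not from the range of elastic interactions alone.

\section*{Appendix 1. Derivation of the insertion formula}

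We write $X\lesssim X'$ for $X\le CX'$, with $C$ independent of $L$, $p$ and the scale parameters, and $\asymp$ for two-sided bounds. The vector $\delta_b$ is the unit vector on bond $b$.

\subsubsection*{Lattice kernels}

The symbol of $D^TD$ is $\sum_n|e^{ik\cdot n}-1|^2nn^T\asymp k^2$ on the Brillouin zone. Let $\Phi$ be the Fourier multiplier $\varphi(Rk)$, where $R$ is large and $0\le\varphi\le1$ is smooth and radial, equal to 1 for $|k|\le1$ and to 0 for $|k|\ge2$. Below, $J$ is one of
\[
(1-\eps)\Pi,\qquad \Pi_\lambda=D(D^TD+\lambda)^{-1}D^T,\qquad J_R=(1-R^{-d-1})(1-\Phi)\Pi,
\]
with $0\le\eps\le\frac14$ and $0<\lambda\le\frac14$. Each satisfies $0\le J\le\Pi$. Each also has $J_{bb}\gtrsim1$, since $\Pi\ge\Pi_\lambda\ge DD^T/(\|D\|^2+1)$ and $(\Phi\Pi)_{bb}\lesssim R^{-d}$.

The derivatives of order $i$ of these symbols are $O(|k|^{-i})$. The Mikhlin multiplier theorem, transferred to the periodic lattice \cite{Grafakos}, gives
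\begin{equation}\label{CZ}
\|Jv\|_r\le C_r\|v\|_r,\qquad1<r<\infty,
\end{equation}
uniformly in $L,\eps,\lambda,R$.

The kernel of $J_R$ at distance $x$ is $O((1+x)^{-d}(1+x/R)^{-i})$ for every $i$. For a fixed bond $j$, set $w_b=(1+|b-j|/R)^{d+1}$. At distance $x=|b-m|$ we have $|w_b^2/w_m^2-1|\lesssim(x/R)(1+x/R)^{2d+2}$, so $w^2J_Rw^{-2}-J_R$ has bounded absolute row and column sums. Hence \eqref{CZ} also holds for $J_R$ in the norm $\|w^2v\|_r$.

\subsubsection*{Law of the inherent state}

Let $\xi=(a_b,y_b)_{b\in S}$. Around an equilibrium, an added strain $\zeta\in\Ec$ costs
\[
F_\xi(\zeta)=\tfrac12\|\zeta\|_2^2-\sum_{b\in S}a_bB(y_b,\zeta_b),\qquad B(y,x)=\int_0^x(x-x')\,\mathrm{sech}^2(y+x')\,dx'\ge0 .
\]
The equilibrium is a ground state exactly when $\xi$ lies in the closed set $\Omega=\{\xi:F_\xi\ge0\text{ on }\Ec\}$. Weakening or removing a defect preserves $\Omega$.

Fix $a$ and $z$. The equilibria are the preimages of $\qs$ under the map
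\[
(e,\sigma)\in\Ec\times\Ec^\perp\ \longmapsto\ e-\sigma-a\tanh(e-z),
\]
whose Jacobian is $|\det H|$. By Sard's theorem they are nondegenerate for almost every $\qs$. The convex function $\Wc(\qs)=-\min E$ is differentiable almost everywhere, and there the minimizing strain $e=\nabla\Wc$ is unique. Changing variables, as in the Kac--Rice formula, the density of $(e,\sigma,\xi)$ is
\begin{equation}\label{law}
\Pc=\one_\Omega\,\det H\prod_{b\notin S}(1-p)\rho(e_b-\sigma_b)\prod_{b\in S}\frac pA\,\rho(e_b-\sigma_b-a_b\tanh y_b)\,\nu(e_b-y_b).
\end{equation}

Let $\xi'$ be $\xi$ with a defect $(a,y)$ inserted at $j\notin S$, and put $\alpha=a\,\mathrm{sech}^2y$. Primes will denote quantities after insertion. Since $\det H'=(1-\alpha\chi_{jj})\det H$, every function $X(\xi)\ge0$ satisfies
\begin{equation}\label{ins}
\av{\one_{j\in S}X}=\frac{p}{(1-p)A}\,\av{\one_{j\notin S}\int_0^A\!da\int\!dy\,\nu(e_j-y)\frac{\rho(\qs_j-a\tanh y)}{\rho(\qs_j)}(1-\alpha\chi_{jj})\one_\Omega(\xi')X'} .
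\end{equation}
This is an identity of Georgii--Nguyen--Zessin type \cite{Nguyen79}. The ratio of densities $\rho$ is $\asymp1$, and $\nu$ is bounded.

Put $\theta=\tanh y$. Then $da\,dy=d\alpha\,d\theta/(1-\theta^2)^2$, with $1-\theta^2\ge\alpha/A$. The $\theta$ integral is $\lesssim1/\alpha$. If $X$ depends only on the $\alpha_b$, we obtain
\begin{equation}\label{ins1}
\av{\one_{j\in S}X}\lesssim p\,\av{\one_{j\notin S}\int_0^{1/\chi_{jj}}\frac{d\alpha}\alpha\,(1-\alpha\chi_{jj})X'} .
\end{equation}

Stability gives more. For $\phi\in\Ec$ and all real $x$, Taylor's theorem gives
\[
0\le F_{\xi'}(x\phi)\le\tfrac12x^2\,\phi\cdot H'\phi+\tfrac13x^3\sum_{b\in S'}\alpha_b\theta_b\phi_b^3+Cx^4\|\phi\|_2^4 .
\]
The cubic coefficient is therefore $O((\phi\cdot H'\phi)^{1/2}\|\phi\|_2^2)$. At fixed $\xi$ and $\alpha$, this confines $\theta$ to an interval whose length is at most a constant times that quantity divided by $\alpha|\phi_j|^3$. Using $(1-\theta^2)^{-2}\le A^2/\alpha^2$, we find for any choice $\phi=\phi(\xi)$
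\begin{equation}\label{ins2}
\av{\one_{j\in S}X}\lesssim p\,\av{\one_{j\notin S}\int_0^{\min(A,1/\chi_{jj})}d\alpha\,(1-\alpha\chi_{jj})\frac{(\phi\cdot H'\phi)^{1/2}\|\phi\|_2^2}{|\alpha\phi_j|^3}X'} .
\end{equation}

\subsubsection*{Fractional moments}

The condition $H>0$ is equivalent to $\alpha^{-1}>\Pi_{SS}$ on $S$. For each $J$ define
\[
T=(\alpha^{-1}-J_{SS})^{-1},\qquad Y=J+JTJ,\qquad h^l=\delta_l+TJ\delta_l,
\]
with $T$ extended by zero outside $S$. Then $Y\delta_l=Jh^l$ and $h^l=\delta_l+\alpha Y\delta_l$. For $J=\Pi$ we have $Y=\chi$. The formula
\begin{equation}\label{var}
v\cdot Yv=\max_{\operatorname{supp}\tau\subset S}\big[(v+\tau)\cdot J(v+\tau)-\tau\cdot\alpha^{-1}\tau\big]
\end{equation}
shows that $J\le Y\le\chi$. Under insertion at $j$, block inversion gives
\begin{equation}\label{rank1}
T'=T+t\,h^j(h^j)^T,\qquad h'^l=h^l+tY_{jl}h^j,\qquad Y'_{lm}=Y_{lm}+tY_{lj}Y_{jm},\qquad t=\frac\alpha{1-\alpha Y_{jj}} .
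\end{equation}
For $0<s<2$,
\begin{equation}\label{beta}
\int_0^{1/\chi_{jj}}\frac{d\alpha}\alpha(1-\alpha\chi_{jj})\,t^s\le\int_0^{1/Y_{jj}}\alpha^{s-1}(1-\alpha Y_{jj})^{1-s}d\alpha=C_sY_{jj}^{-s}\lesssim1 .
\end{equation}

For a fixed vector $v$ we have $(T'v)_j=t\,(v+JTv)_j$. For $1<r<2$, Eqs.~\eqref{ins1} and \eqref{beta} then give $\av{\|Tv\|_r^r}\lesssim p\,\av{\|v+JTv\|_r^r}$. By \eqref{CZ}, once $p$ is below a threshold depending on $r$,
\begin{equation}\label{AM}
\av{\|Tv\|_r^r}\lesssim p\,\|v\|_r^r .
\end{equation}
To ensure that the left side is finite, one first replaces $J$ by $(1-\eps)J$, for which $T\le A/\eps$, and then uses Fatou's lemma. For $J_R$ the same proof works in the norm $\|w^2v\|_r$.

\section*{Appendix 2. Derivation of the upper bound}

Take $J=(1-\eps)\Pi$ with $0<\eps\le\frac14$. Then $T\le A/\eps$, and $Y=(H+\eps/(1-\eps))^{-1}$ on $\Ec$.

\subsubsection*{A moment of order larger than two}

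Let $r=22/21$ and define $\kappa$ by $r+2\kappa=11/4$. Note that $r+\kappa<2$. We claim that
\begin{equation}\label{moment}
M\equiv\sum_l\av{\|h^l\|_r^{11/4}\,Y_{ll}^{-\kappa}}\lesssim L^d .
\end{equation}
Put $U_l=\|h^l\|_r/Y_{ll}^{1/2}$. Either $\|h^l\|_r\le2$ or $\|h^l\|_r\le2\|\alpha Y\delta_l\|_r$. Hence
\[
M\lesssim L^d+\sum_{l,j}\av{\one_{j\in S}\,|\alpha_jY_{jl}|^r\,U_l^{2\kappa}} .
\]
By \eqref{rank1}, $\alpha Y'_{jl}=tY_{jl}$ and
\[
U'_l\le\frac{\|h^l\|_r+t|Y_{jl}|\,\|h^j\|_r}{(Y_{ll}+tY_{jl}^2)^{1/2}}\le U_l+t^{1/2}\|h^j\|_r .
\]
Apply \eqref{ins1}, and \eqref{beta} with $s=r$ and $s=r+\kappa$:
\[
M\lesssim L^d+p\sum_{l,j}\av{|Y_{jl}|^r\,(U_l^{2\kappa}+U_j^{2\kappa})} .
\]
The matrix $Y$ is symmetric, and $\sum_j|Y_{jl}|^r\lesssim\|h^l\|_r^r$ by \eqref{CZ}. Thus $M\lesssim L^d+pM$. Since $M$ is finite, \eqref{moment} follows for small $p$.

\subsubsection*{Counting eigenvalues}

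An eigenvalue of $H$ that is at most $\eps$ gives an eigenvalue of $JTJ=Y-J$ that is at least $3/(7\eps)-1\ge1/(6\eps)$. Since $\|J\|\le1$, we have $N(\eps)\le(6\eps)^{9/2}\tr T^{9/2}$.

We use Russo's Hausdorff--Young inequality \cite{Russo77}. For a real symmetric matrix $T$, and $1<s<2$ with $1/s+1/s^*=1$, it states that $\tr|T|^{s^*}\le\sum_j\|T\delta_j\|_s^{s^*}$. Therefore
\begin{equation}\label{russo}
N(\eps)\lesssim\eps^{9/2}\sum_{j\in S}\|T\delta_j\|_{9/7}^{9/2}.
\end{equation}

We average each term with \eqref{ins2}. Write $h=h^j$ and $x=1/t=1/\alpha-Y_{jj}$, so that $T'\delta_j=h/x$. The inequality $\|T'\delta_j\|_2^2\le(A/\eps)T'_{jj}$ gives $x\ge\eps\|h\|_2^2/A$. Choose $\phi=Y\delta_j=Jh$. Then
\[
\phi_j=Y_{jj},\qquad\|\phi\|_2\le\|h\|_2,\qquad\phi\cdot H'\phi\le Y_{jj}-\alpha Y_{jj}^2\le x .
\]
Also $1-\alpha\chi_{jj}\le\alpha x$ and $|d\alpha|=\alpha^2dx$. The powers of $\alpha$ cancel, leaving
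\[
\av{\one_{j\in S}\|T\delta_j\|_{9/7}^{9/2}}\lesssim p\,\av{\one_{j\notin S}Y_{jj}^{-3}\|h\|_{9/7}^{9/2}\|h\|_2^2\int_{\eps\|h\|_2^2/A}^\infty\frac{dx}{x^3}}\lesssim\frac p{\eps^2}\,\av{\one_{j\notin S}Y_{jj}^{-3}\|h\|_{9/7}^{9/2}\|h\|_2^{-2}} .
\]
H\"older's inequality gives $\|h\|_{9/7}^{9/2}\le\|h\|_r^{11/4}\|h\|_2^{7/4}$. Moreover $\|h\|_2\ge h_j=1$ and $Y_{jj}^{-3}\lesssim Y_{jj}^{-\kappa}$. Summing over $j$ and using \eqref{moment} and \eqref{russo},
\begin{equation}\label{upper}
\av{N(\eps)}\lesssim p\,L^d\,\eps^{5/2},\qquad0<\eps\le\tfrac14 .
\end{equation}

\section*{Appendix 3. Derivation of the nonlinear response}

Fix a bond $j$ and add $f$ to its quench stress. Define
\[
W(f)=\max_{\zeta\in\Ec}\,[f\zeta_j-F_\xi(\zeta)]=\Wc(\qs+f\delta_j)-\Wc(\qs)-fe_j .
\]
The maximizer $\zeta^*(f)$ is the change of the ground state, including all avalanches. It is unique for almost every $f$. Since $W$ is continuous, it suffices to bound $W$ at such $f$.

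\medskip\noindent\textbf{Lemma.} \emph{For every $\eta>0$ there is $p(\eta)>0$ with the following property. For $p\le p(\eta)$ and every $L$, with probability at least $1-\eta$, we have $\chi_{jj}\le\Pi_{jj}+\eta$ and there is a number $|\gamma|\le\eta$ such that}
\begin{equation}\label{peano}
|W(f)-\tfrac12\chi_{jj}f^2-\gamma f^3|\le\eta f^4\qquad\text{for all }|f|\le2A .
\end{equation}

We first work at one small scale $s$. We show that, except with probability $O(s^{1/16})$, there is a polynomial $P_s$ of degree at most four with
\begin{equation}\label{scale}
|W(f)-P_s(f)|\lesssim s^{9/2}\qquad\text{for }|f|\le s .
\end{equation}

\subsubsection*{A screened response}

Take $J=J_R$ with $R=s^{-10}$. Write $h=h^j$ and $\psi=Jh=Y\delta_j$, and set
\[
\Lambda=\sum_m\alpha_m|\psi_m|Y_{mm},\qquad\Theta=\sum_m\alpha_m\psi_m^2Y_{mm}^{1/2}.
\]
Now choose $r$ with $d(1-1/r)=1/100$. The weighted forms of \eqref{CZ} and \eqref{AM} bound the $r$th moments of $\|w^2h\|_r$ and $\|w^2\psi\|_r$ by constants. H\"older's inequality then gives
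\begin{equation}\label{l1}
\av{\|wh\|_1}+\av{\|\psi\|_1}\lesssim R^{1/100}=s^{-1/10}.
\end{equation}
Insertion at $m$ divides both $\psi_m$ and $Y_{mm}$ by $1-\alpha Y_{mm}$. This factor is at least $R^{-d-1}$, because \eqref{var} gives $Y\le(1-R^{-d-1})\chi$. Applying \eqref{ins1} term by term, and using the subadditivity of $x^{r/2}$ for $\Theta$,
\begin{equation}\label{LT}
\av\Lambda\lesssim\ln R\;\av{\|\psi\|_1}\lesssim s^{-1/8},\qquad\av{\Theta^{r/2}}\lesssim\av{\|\psi\|_r^r}\int_0^1x^{r/2-1}(1-x)^{1-5r/4}dx\lesssim1 .
\end{equation}

Let the configuration $\xi_f$ evolve from $\xi$ by $dy_m/df=\psi_m(\xi_f)$ for $m\in S$. The variables $a,e,\sigma$ in \eqref{law} are held fixed. The field $\psi$ is smooth and bounded on a neighborhood of $\Omega$, and we extend it to a smooth bounded field everywhere.

\subsubsection*{The flow rarely leaves the set of ground states}

For $m\in S$, express $\Pc\psi_m$ through the configuration with defect $m$ removed, marked by a superscript 0:
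\[
\Pc\psi_m=\frac{p\,\Pc^0\psi_m^0}{(1-p)A}\;\nu(e_m-y)\;\frac{\rho(\qs^0_m-a\tanh y)}{\rho(\qs^0_m)}\;\frac{(1-\alpha\chi^0_{mm})_+}{1-\alpha Y^0_{mm}}\;\one[a\le a_*(y)] .
\]
Here $(a,y)=(a_m,y_m)$, and $a_*(y)$ is the largest strength allowed by $\Omega$.

The three middle factors are bounded and have bounded variation in $y$. For the last of them, this holds because it is monotone in $\alpha$ with values in $[0,1]$, while $\alpha$ is unimodal in $y$. Next, $B(y_1,x)\le e^{2|y_1-y_2|}B(y_2,x)$, so $\min(a_*,A)$ is Lipschitz with constant $2A$. After integration over $a$, the variation of the indicator is thus integrable against $\nu$. Summing over $m$ and $S$, the divergence is a measure of total mass
\[
\int|\nabla_y\cdot(\Pc\psi)|\lesssim p\,\av{\|\psi\|_1}\lesssim s^{-1/10}.
\]

Let $\mu_f$ be $\Pc$ evaluated along a trajectory, multiplied by the Jacobian of the flow. By Liouville's formula, its variation over $|f|\le s$, integrated over initial points, is at most $2s\int|\nabla_y\cdot(\Pc\psi)|$. If $\mu_f$ falls below $\mu_0/2$, then $\mu_0$ is at most twice this variation. That event therefore has probability $O(s^{9/10})$.

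On the complementary event $\mathcal G$ we have $\xi_f\in\Omega$ for all $|f|\le s$. Changing variables along the flow also gives $\av{\one_{\mathcal G}X(\xi_f)}\le2\av X$ for every $X\ge0$. By \eqref{l1}, \eqref{LT} and Markov's inequality, except with probability $O(s^{1/16})$, the event $\mathcal G$ holds and
\begin{equation}\label{good}
\int_{-s}^s\big(1+\Lambda+\|wh\|_1\big)\,df\le s^{3/4},\qquad\Theta(\xi_0)\le s^{-1/8}.
\end{equation}

\subsubsection*{Expansion along the flow}

Put $G(f)=\int_0^fh$, $\zeta(f)=JG(f)$ and $\widetilde W(f)=\int_0^f\zeta_j$. A dot denotes $d/df$, and $\alpha_m^{(i)}=\partial^i\alpha_m/\partial y_m^i=O(\alpha_m)$. We have $\dot Y=Y\,\mathrm{diag}(\alpha^{(1)}\psi)\,Y$, and positivity of $Y$ gives $|Y_{lm}|\le(Y_{ll}Y_{mm})^{1/2}$. Hence
\[
|\dot Y_{lm}|\lesssim\Lambda\,(Y_{ll}Y_{mm})^{1/2},\qquad|\dot\psi_m|\lesssim\Theta\,Y_{mm}^{1/2}.
\]
Also $\|\psi\|_\infty\le1+\|\alpha\psi\|_2\lesssim1+\min(\Lambda,\Theta^{1/2})$. These bounds give $|\dot\Theta|\lesssim(1+\Lambda)\Theta$. By \eqref{good}, $\Theta\lesssim s^{-1/8}$ along the whole trajectory.

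The second derivative of $\widetilde W$ is $Y_{jj}$. The third is $\sum_m\alpha_m^{(1)}\psi_m^3$, and the fourth is
\[
\sum_m\alpha_m^{(2)}\psi_m^4+3\sum_{l,m}\alpha_l^{(1)}\psi_l^2\,Y_{lm}\,\alpha_m^{(1)}\psi_m^2 .
\]
Differentiating once more and using the same bounds,
\[
|d^5\widetilde W/df^5|\lesssim\|\psi\|_\infty^4\Lambda+(\|\psi\|_\infty+\Lambda)\Theta^2\lesssim(1+\Lambda)(1+\Theta)^2 .
\]
Let $P_s$ be the fourth-order Taylor polynomial of $\widetilde W$. For $|f|\le s$ it follows that
\begin{equation}\label{taylor}
|\widetilde W-P_s|\lesssim s^4\,s^{3/4}\,s^{-1/4}=s^{9/2}.
\end{equation}

\subsubsection*{Removing the screening}

Along the flow, $H\psi=Jh-\Pi(h-\delta_j)$. Integrating, the gradient of $F_\xi$ in $\Ec$ at $\zeta(f)$ is $f\Pi\delta_j-(\Pi-J)G$. A second integration gives
\[
f\zeta_j-F_\xi(\zeta)=\widetilde W+\tfrac12G\cdot(\Pi-J)JG .
\]
The last term is nonnegative, so $W\ge\widetilde W$. In the other direction,
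\[
F_\xi(\zeta^*)=F_\xi(\zeta)+\nabla F_\xi(\zeta)\cdot(\zeta^*-\zeta)+F_{\xi_f}(\zeta^*-\zeta),
\]
and the last term is nonnegative because $\xi_f\in\Omega$. Together these give
\begin{equation}\label{compare}
0\le W-\widetilde W\le G\cdot(\Pi-J)\zeta^*\le\|wG\|_1\,Z,\qquad Z=\operatorname*{ess\,sup}_{|f|\le1}\,\max_m\frac{|[(\Pi-J)\zeta^*]_m|}{w_m}.
\end{equation}

We bound $Z$ by convexity of $\Wc$. Translation invariance and $e=\Pi(\qs+a\tanh y)$ give $\av{e_b^2}\lesssim1$. The variables $\partial\ln\rho(\qs_b)/\partial\qs_b$ are independent, bounded and centered. For a fixed vector $v$, integration by parts gives
\[
\av{\partial_v^2\Wc}=-\av{(v\cdot e)\sum_bv_b\,\partial\ln\rho(\qs_b)/\partial\qs_b}\lesssim\|v\|_1\|v\|_2 .
\]
A bounded shift of $\qs_j$ changes its density by a bounded factor, and the Hessian of $\Wc$ is positive. Hence
\[
\av{\operatorname*{ess\,sup}_{|f|\le1}|v\cdot\zeta^*(f)|}\lesssim\av{|\partial_j\partial_v\Wc|}\le\Big(\av{\partial_j^2\Wc}\;\av{\partial_v^2\Wc}\Big)^{1/2}\lesssim(\|v\|_1\|v\|_2)^{1/2}.
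\]
Here second derivatives are measures; equivalently, one mollifies $\Wc$ and passes to the limit. The right side is $O(1)$ for $v=\delta_b$, and $O(R^{-d/4})$ for $v=\Phi\delta_b$ if $R\le L$. If $R>L$, then $\Phi\zeta^*=0$.

Since $\varphi(Rk)=\varphi(Rk/2)\varphi(Rk)$ and $w_b\le w_m(1+|m-b|/R)^{d+1}$, we have
\[
\frac{|[(\Pi-J)\zeta^*]_m|}{w_m}\lesssim R^{-d}\sum_b\frac{|(\Phi\zeta^*)_b|+R^{-1}|\zeta^*_b|}{w_b}.
\]
As $\sum_bw_b^{-1}\lesssim R^d$, we find $\av Z\lesssim R^{-1/2}=s^5$. So $Z\le s^4$ except with probability $O(s)$. Eqs.~\eqref{good}--\eqref{compare} now prove \eqref{scale}.

\subsubsection*{Joining the scales}

We have $dW/df=\zeta_j^*$. This equals $\Pi_{jj}f$ plus the change of $[\Pi(a\tanh y)]_j$, a quantity whose mean square is $O(p)$ by translation invariance. Thus the mean of $\sup_{|f|\le2A}|W-\frac12\Pi_{jj}f^2|$ is $O(p^{1/2})$.

Fix a small $s_0$ and then take $p$ small. Except with probability $O(s_0^{1/16})$, this supremum is at most $s_0^{9/2}$ and \eqref{scale} holds at every $s=2^{-i}s_0$, $i\ge0$. We conclude by the usual Campanato argument. The coefficient of $f^i$ in $P_s-P_{s/2}$ is $O(s^{9/2-i})$. So $P_s$ converges to a polynomial $P$ with $|W-P|\lesssim|f|^{9/2}$ for $|f|\le s_0$. Likewise, the coefficient of $f^i$ in $P-\frac12\Pi_{jj}f^2$ is $O(s_0^{9/2-i})$. Hence $|W-P|\lesssim s_0^{1/2}f^4$ on all of $|f|\le2A$.

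The minimum of $E$ is unique and nondegenerate, so $W=\frac12\chi_{jj}f^2+O(f^3)$ as $f\to0$. This identifies $P$ up to second order. Choosing $s_0$ small in terms of $\eta$ proves the Lemma.

\section*{Appendix 4. Derivation of the lower bounds and mode counts}

\subsubsection*{Inserting a marginal defect}

Since $\tr\Pi=d(L^d-1)$, the $L^d$ bonds of some orientation have $\Pi_{jj}\ge8/(9d)$. Take $j$ among them. Consider the event that $j\notin S$, that $|e_j|\le C$, and that the conclusion of the Lemma holds with a small fixed $\eta\le1/(24A^3)$. For large $C$ and small $p$, its probability is at least $3/4$.

Let $B^*(f)$ be the Legendre transform of $x\mapsto aB(y,x)$. Then $\xi'\in\Omega$ if and only if $W\le B^*$. The function $B^*$ is infinite for $|f|>2A$. Inside its domain, its second derivative is $1/(a[1-(\theta+f/a)^2])$, so its fourth derivative is at least $2/a^3$. Therefore
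\[
B^*(f)\ge\frac{f^2}{2\alpha}+\frac{\theta f^3}{3\alpha^2}+\frac{f^4}{12A^3}.
\]
For small $\eps$, choose the inserted defect in the window
\begin{equation}\label{window}
\eps\le\frac1\alpha-\chi_{jj}\le2\eps,\qquad\Big|\frac\theta{3\alpha^2}-\gamma\Big|\le\Big(\frac\eps{12A^3}\Big)^{1/2}.
\end{equation}
By \eqref{peano},
\[
B^*-W\ge f^2\Big[\frac\eps2-\Big(\frac\eps{12A^3}\Big)^{1/2}|f|+\frac{f^2}{24A^3}\Big]\ge0,
\]
so $\xi'$ is a ground state.

In this window $1\lesssim\alpha\le9d/8$ and $\theta$ is small. Hence $a<A$ and $\nu(e_j-y)\gtrsim1$. The window has area $\asymp\eps^{3/2}$, and $1-\alpha\chi_{jj}\asymp\eps$ throughout it. By \eqref{ins}, the configurations produced in this way have probability $\gtrsim p\,\eps^{5/2}$. In each of them $\chi'_{jj}=\chi_{jj}/(1-\alpha\chi_{jj})\gtrsim1/\eps$.

\subsubsection*{Proof of Theorem 1}

For a matrix $X\ge0$, let $n_X(x)$ count the eigenvalues above $x$. By Jensen's inequality, $\sum_b(X_{bb}-x)_+\le\tr(X-x)_+=\int_x^\infty n_X$. Suppose that $\av{n_X(x')}\le\mathcal Cx'^{-5/2}$ for all $x'\ge x$. Splitting the integral at $Kx$ gives, for every $K\ge1$,
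\begin{equation}\label{count}
\av{\#\{b:X_{bb}\ge2x\}}\le(K-1)\,\av{n_X(x)}+K^{-3/2}\,\mathcal Cx^{-5/2}.
\end{equation}

Take $X=\chi$ and $x\ge4$. By \eqref{upper} we may use $\mathcal C\asymp pL^d$. With $K=1$, Eq.~\eqref{count} is the upper bound on local moduli. The insertion above shows that its left side is $\gtrsim pL^dx^{-5/2}$, which is the lower bound on local moduli. Taking $K$ to be a large constant then gives $\av{N(1/x)}\gtrsim pL^dx^{-5/2}$. Together with \eqref{upper}, this proves Theorem 1.

\subsubsection*{Proof of Theorem 2}

On a subspace counted by $n(\omega,q)$, the map $D$ is injective and $Du\cdot HDu\le\omega^2\|u\|_2^2\le(\omega/q)^2\|Du\|_2^2$. The min-max principle gives $n(\omega,q)\le N(\omega^2/q^2)$. With \eqref{upper}, this proves \eqref{thm2a} and the upper bound in \eqref{thm2b}.

For the lower bound take $J=\Pi_\lambda$, so that $Y=Y(\lambda)=D(\Hc+\lambda)^{-1}D^T$. The matrix $\Delta=\Pi-\Pi_\lambda$ is positive semidefinite. For a bond $b$ along $n$,
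\[
\Delta_{bb}\asymp\frac\lambda{L^d}\sum_{k\ne0}\frac{|e^{ik\cdot n}-1|^2}{k^2(k^2+\lambda)}\asymp\lambda\,\Gamma(\lambda^{1/2}).
\]
Let $h_\lambda$ and $h_0$ be the vectors $h^j$ for $J=\Pi_\lambda$ and $J=\Pi$. The resolvent identity $\chi-Y=(1+Y\alpha)\Delta(1+\alpha\chi)$ gives $\chi_{jj}-Y_{jj}=h_\lambda\cdot\Delta h_0$.

For either choice of $J$, put $\tau=h^j-\delta_j$. Let $v$ be an independent centered Gaussian field with covariance $\Delta$, and take $r=3/2$. Since $\tau\cdot v=(JTv)_j$, translation invariance, \eqref{CZ} and \eqref{AM} give
\[
\av{(\tau\cdot\Delta\tau)^{r/2}}\asymp\av{|(JTv)_j|^r}\lesssim p\,L^{-d}\,\av{\|v\|_r^r}\lesssim p\,\Delta_{jj}^{r/2},
\]
where the average includes $v$. Except with probability $O(p)$, both vectors satisfy $\tau\cdot\Delta\tau\le\Delta_{jj}/100$. Then $\chi_{jj}-Y_{jj}\asymp\Delta_{jj}$ by the Cauchy--Schwarz inequality.

Impose this condition at $\lambda=\omega^2$ and at $\lambda=\omega^2/K$, in addition to the event used for \eqref{window}. The joint event has probability at least $1/2$ for small $p$, whatever the value of $K\ge1$. Insert a defect in the window \eqref{window} with $\eps=\omega^2\Gamma/K$, where $\Gamma=\Gamma(\omega)$. At both values of $\lambda$,
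\[
Y'_{jj}(\lambda)=\frac{Y_{jj}/\alpha}{1/\alpha-Y_{jj}}\asymp\frac1{\eps+\lambda\Gamma(\lambda^{1/2})}.
\]
With constants independent of $K$, this gives
\[
Y'_{jj}(\omega^2)\lesssim\frac1{\omega^2\Gamma},\qquad Y'_{jj}(\omega^2/K)\gtrsim\frac K{(1+\ln K)\,\omega^2\Gamma}.
\]

Let $Q=D\,\one[\Hc\le\omega^2]\,D^T$, so that $n_Q(q^2)=n(\omega,q)$. Separating the normal modes below and above $\omega$,
\[
Y'_{jj}(\omega^2/K)\le KQ'_{jj}/\omega^2+2Y'_{jj}(\omega^2).
\]
For a large fixed $K$, this forces $Q'_{jj}\ge2c_1^2/\Gamma=2q_*^2$ for some constant $c_1>0$. By \eqref{ins}, the mean number of bonds with $Q_{bb}\ge2q_*^2$ is therefore $\gtrsim pL^d(\omega/q_*)^5$.

Finally, apply \eqref{count} to $X=Q$ at $x=q_*^2$. For small $\omega$, Eq.~\eqref{thm2a} allows $\mathcal C\asymp pL^d\omega^5$. Choosing the constant $K$ in \eqref{count} large gives the lower bound in \eqref{thm2b}.

\end{document}
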